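# A one-step proof of the stability condition for nonbinary LDPC codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennatan and Burshtein proved that error-free decoding of a coset GF($q$) LDPC ensemble is stable if $\lambda'(0)\rho'(1)\Delta<1$ and unstable if $\lambda'(0)\rho'(1)\Delta>1$. We give a short, self-contained proof. The standard instability argument, even for binary codes, builds an auxiliary erasure channel, expands many decoding iterations and applies a large-deviation bound. We replace it by one scalar functional which, when small, grows in every iteration. The proof also removes the moment and non-degeneracy hypotheses of the original theorem.

## 1. The theorem, earlier proofs, and what is new

Let $F=\mathrm{GF}(q)$ and $F^*=F\setminus\{0\}$. For a discrete memoryless channel and a signal mapping $\delta$, write $p(y|a)=\Pr[y\mid\delta(a)]$ for $a\in F$. Let $\lambda(x)=\sum_{i\ge2}\lambda_ix^{i-1}$ and $\rho(x)=\sum_{j\ge2}\rho_jx^{j-1}$ be the edge-degree polynomials. Put
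$$
\Delta=\frac1{q(q-1)}\sum_{a\ne b}\sum_y\sqrt{p(y|a)\,p(y|b)},\qquad \kappa=\lambda'(0)\rho'(1)\Delta .
$$

Density evolution [1, §VI-A] defines random probability vectors $R_0,L_1,R_1,L_2,\dots$, indexed by $F$. All copies, degrees and labels below are independent.

* **Channel.** Draw $V$ uniformly from $F$, then draw $Y\sim p(\cdot|V)$. The channel message is $Q_a\propto p(Y|V+a)$, and $R_0$ has the law of $Q$.
* **Check node.** With probability $\rho_{k+1}$, take copies $X^1,\dots,X^k$ of $R_t$ and uniform labels $g_0,\dots,g_k\in F^*$. Then $L=L_{t+1}$ is
$$
L_a=\sum_{a_1,\dots,a_k:\ g_0a+\sum_i g_ia_i=0}\ \prod_{i=1}^kX^i_{a_i}.\tag{1}
$$
* **Variable node.** With probability $\lambda_{d+1}$, take a copy of $Q$ and copies $L^1,\dots,L^d$ of $L_{t+1}$. Then $R=R_{t+1}$ is
$$
R_a\propto Q_a\prod_{i=1}^dL^i_a.\tag{2}
$$

By induction, coordinate $0$ of every message is almost surely positive. Replacing $g_0$ by $g_0g$ in (1) shows that
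$$
(L_{ga})_{a\in F}\text{ has the same law as }L\text{ for each }g\in F^*.\tag{3}
$$
Let $P_e(X)$ be the probability that a uniformly chosen maximizer of $a\mapsto X_a$ is nonzero, and let $P_e^t=P_e(R_t)$.

**Theorem A (stability condition).**

1. *If $\kappa>1$, there is $\xi>0$, depending only on $\lambda,\rho$ and the law of $Q$, such that $P_e^t>\xi$ for all $t$.*
2. *If $\kappa<1$, there is $\xi>0$, depending only on $q,\lambda,\rho,\Delta$, such that $P_e^t\to0$ whenever $P_e^t<\xi$ for some $t$.*

This is Theorem 5 of [1], the principal theorem of that paper. There the channel and mapping are also assumed non-degenerate, and the channel log-likelihood ratio must have a finite moment generating function near $0$. The latter assumption excludes, for example, erasure channels and Z-channels.

### Earlier proofs

For binary codes, the condition and the proof of Part 1 are due to Richardson, Shokrollahi and Urbanke [2]. Part 2 was proved by Khandekar [3] and by Richardson and Urbanke [4]. The textbook account is [5, Theorem 4.125].

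Bennatan and Burshtein [1, Appendices V–VI] extended the arguments of [2] and [3] to GF($q$). They use eleven lemmas in addition to their theory of symmetry and channel equivalence. Wang, Kulkarni and Poor [6] rederived the theorem from stability conditions for $\mathbb Z_m$ codes. There are also versions for asymmetric binary channels [7], hybrid codes [8] and general output alphabets [9].

Part 2 already has a short proof from the Bhattacharyya inequalities in [6] and [10]. The harder direction is Part 1. The standard argument [1, 2, 5, 7, 8] has four steps:

1. Represent the current message as a degraded output of an erasure-type channel.
2. Use monotonicity under degradation to substitute that channel.
3. Expand $n$ iterations to first order in the erasure probability.
4. Apply a large-deviation lower bound to a sum of $n$ log-likelihood ratios.

### What is new

The contribution is the proof of Part 1 in Section 3. It uses none of these four steps, nor the monotonicity of $P_e^t$. It consists of two inequalities for a single iteration. The variable-node inequality follows from concavity and $\cosh\ge1$. The check-node inequality follows by comparing the coefficients of two polynomials.

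Sections 2 and 4 give short proofs of known facts, so that no result from the literature is needed. Section 6 gives a brief proof of the other headline result of [1], the characterization of Gaussian messages.

## 2. Messages are posteriors

Define
$$
\varepsilon(X)=E(1-X_0),\qquad Z(X)=\sum_{a\ne0}E\sqrt{X_a/X_0}.
$$
These are $q$-ary forms of the soft-bit functional [11] and the Bhattacharyya parameter. Directly from the definitions, $Z(Q)=(q-1)\Delta$.

**Lemma 1.** *If $X$ is any $R_t$ or $L_t$, then*
$$
P_e\le\varepsilon\le2P_e,\qquad \varepsilon\le1-1/q,\tag{4}
$$
$$
\varepsilon\le Z\le q\sqrt\varepsilon,\qquad 1+Z=E\Big(\sum_a\sqrt{X_a}\Big)^2.\tag{5}
$$

*Proof.* Unroll the recursion into a finite labelled tree, with an independent copy $(V_i,Y_i)$ of $(V,Y)$ at each variable node $i$. Call the root variable node $o$. If $X=L_t$, omit $Y_o$ throughout. Let $\mathcal C$ be the linear code defined by the checks of the tree. Multiplying out (1) and (2) gives
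$$
X_a\propto\sum_{u\in\mathcal C:\ u_o=a}\ \prod_ip(Y_i|V_i+u_i).
$$

Let $\pi$ be the posterior law of $V_o$ given the labelled tree, the outputs $(Y_i)$ and the coset $(V_i)+\mathcal C$. Since $(V_i)$ is uniform, Bayes' rule turns the last display into $X_a=\pi_{V_o+a}$. Averaging over $V_o$ given $\pi$ yields
$$
P_e=1-E\max_a\pi_a,\qquad
\varepsilon=1-E\sum_a\pi_a^2=E\sum_{a\ne b}\pi_a\pi_b,\qquad
Z=E\sum_{a\ne b}\sqrt{\pi_a\pi_b}.
$$
Now (4) follows from $(\max_a\pi_a)^2\le\sum_a\pi_a^2\le\max_a\pi_a$ and $\sum_a\pi_a^2\ge1/q$. The inequalities in (5) follow from $x\le\sqrt x$ on $[0,1]$ and Cauchy–Schwarz. The identity follows by expanding the square. ∎

## 3. Instability

Write
$$
r(X)=\frac{1-X_0}{X_0}=\sum_{a\ne0}\frac{X_a}{X_0},\qquad \phi(z)=\frac z{1+z}.
$$
Thus $r(X)$ is the odds against the correct symbol, and $\varepsilon(X)=E\phi(r(X))$.

Fix $\eta>0$. Let $S>0$ be independent of everything else, with $\log S$ having the Gaussian density
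$$
\gamma(w)\propto e^{-w/2-\eta w^2}.
$$
Our functional is
$$
\boxed{H(X)=E\,\phi\big(S\,r(X)\big).}
$$

For $s>0$, $m=\max(s,1/s)$ and $z\ge0$, we have
$$
\phi(z)/m\le\phi(sz)\le m\,\phi(z).\tag{6}
$$
Put $M=\max(S,1/S)$ and $K=(EM^2)^{1/2}<\infty$. Then $EM\le K$ and $E(1/M)\ge1/K$, so
$$
\varepsilon(X)/K\le H(X)\le K\varepsilon(X).\tag{7}
$$

*Motivation (not used below).* For $q=2$, the Bhattacharyya parameter $E\sqrt r$ gains exactly the factor $\Delta$ at a degree-two variable node. But at a check with $k$ inputs it may gain only about $\sqrt k$ [6], and we need $k$. The obstacle is the infinite slope of $\sqrt r$ at $0$. Now $\sqrt r$ is proportional to $\int\phi(e^wr)e^{-w/2}\,dw$. Inserting the cutoff $e^{-\eta w^2}$ makes the slope finite, at an arbitrarily small cost in $\Delta$. Slowly varying cutoffs play a similar role in instability proofs for reaction–diffusion equations [12].

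**Lemma 2 (variable nodes).** *There are numbers $\Delta_\eta\ge0$, tending to $\Delta$ as $\eta\downarrow0$, such that for all $t\ge1$,*
$$
H(R_t)\ge\lambda'(0)\,\Delta_\eta\,H(L_t).
$$

*Proof.* With probability $\lambda_2=\lambda'(0)$, the node has a single incoming message $L$. For $a\ne0$ put $\theta_a=L_a/(1-L_0)$, taking $\theta_a=1/(q-1)$ if $L_0=1$. These weights sum to $1$. By (2) and concavity of $\phi$,
$$
\phi(S\,r(R))=\phi\Big(S\,r(L)\sum_{a\ne0}\theta_a\frac{Q_a}{Q_0}\Big)
\ge\sum_{a\ne0}\theta_a\,\phi\Big(S\,r(L)\frac{Q_a}{Q_0}\Big).
$$
By (3), $E[\theta_a\mid L_0]=1/(q-1)$. Also, $r(L)$ depends only on $L_0$, and $(S,Q)$ is independent of $L$. Discarding the nonnegative contribution of the other degrees, we get
$$
H(R_t)\ge\lambda'(0)\,E\phi\big(SU\,r(L_t)\big).\tag{8}
$$
Here $U=Q_A/Q_0$, the index $A$ is uniform on $F^*$, and $S,Q,A,L_t$ are independent.

Define a measure $\nu$ on $\mathbb R$ as follows. For each $y$ and each $a\ne b$ with $p(y|a)p(y|b)>0$, put mass
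$$
\frac{\sqrt{p(y|a)p(y|b)}}{q(q-1)}\quad\text{at the point}\quad \ell=\log\frac{p(y|b)}{p(y|a)}.
$$
The total mass of $\nu$ is $\Delta$. Exchanging $a$ and $b$ shows that $\nu$ is even. Set $\Delta_\eta=\int e^{-\eta\ell^2}\nu(d\ell)$, which tends to $\Delta$ by monotone convergence.

The pair $(V,V+A)$ is uniform among ordered pairs of distinct symbols. Hence the law of $\log U$, restricted to $\{U>0\}$, is $e^{-\ell/2}\nu(d\ell)$. The law of $\log(SU)$, restricted to the same event, therefore has density
$$
\int\gamma(w-\ell)\,e^{-\ell/2}\,\nu(d\ell)
=\gamma(w)\int e^{-\eta\ell^2}e^{2\eta w\ell}\,\nu(d\ell)
=\gamma(w)\int e^{-\eta\ell^2}\cosh(2\eta w\ell)\,\nu(d\ell)
\ \ge\ \Delta_\eta\,\gamma(w).
$$
So $E\phi(SUz)\ge\Delta_\eta E\phi(Sz)$ for every $z\ge0$. Substitute this in (8). ∎

**Lemma 3 (check nodes).** *There are constants $c>0$ and $C\ge0$, depending only on $q,\rho,\eta$, such that for all $t\ge0$,*
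$$
H(L_{t+1})\ge H(R_t)\cdot\max\{c,\ \rho'(1)-C\,H(R_t)\}.
$$

*Proof.* Fix the inputs and labels in (1). Put $r_i=r(X^i)$, $\alpha=\sum_ir_i$ and $\beta=\prod_i(1+r_i)$. If exactly one $a_i$ is nonzero, then $a$ is nonzero. Hence
$$
1-L_0\ge\sum_i(1-X^i_0)\prod_{j\ne i}X^j_0=\frac\alpha\beta,
\qquad\text{so}\qquad r(L)\ge\frac\alpha{\beta-\alpha}.
$$
Let $s>0$ and $m=\max(s,1/s)$. For each $i$,
$$
\beta-\alpha+s\alpha=1+s\sum_jr_j+\sum_{|J|\ge2}\ \prod_{j\in J}r_j\ \le\ (1+sr_i)\prod_{j\ne i}(1+mr_j).
$$
This holds coefficient by coefficient, because $m\ge s$, $m\ge1$ and $sm\ge1$. Therefore
$$
\phi(s\,r(L))\ge\frac{s\alpha}{\beta-\alpha+s\alpha}\ge\sum_i\phi(sr_i)\prod_{j\ne i}\big(1-\phi(mr_j)\big).
$$
Write $f(s)=E\phi(s\,r(R_t))$ and $\varepsilon=\varepsilon(R_t)$. Averaging over the independent inputs and over the degree gives
$$
E\phi(s\,r(L_{t+1}))\ge f(s)\,\rho'\big(1-f(m)\big).\tag{9}
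$$

We bound the right side of (9) in two ways.

* By (6), $f(s),f(m)\le m\varepsilon$. Since $\rho'$ is convex on $[0,1]$, the right side is at least $\rho'(1)f(s)-\rho''(1)m^2\varepsilon^2$.
* By (6), $f(s)\ge\varepsilon/m$. By (4), $1-f(m)=E\frac1{1+m\,r(R_t)}\ge\frac{1-\varepsilon}m\ge\frac1{qm}$. Since $\rho'$ is nondecreasing on $[0,1]$, the right side is at least $\frac\varepsilon m\,\rho'\big(\frac1{qm}\big)$.

Set $s=S$, take expectations and use (7). The lemma follows with
$$
C=\rho''(1)K^4,\qquad c=\frac1K\,E\Big[\frac1M\,\rho'\Big(\frac1{qM}\Big)\Big]>0.\qquad∎
$$

**Proof of Theorem A, Part 1.** Write $H_t=H(R_t)$. Lemmas 2 and 3 give
$$
H_{t+1}\ge\lambda'(0)\Delta_\eta\,H_t\cdot\max\{c,\ \rho'(1)-CH_t\}.\tag{10}
$$
Since $\kappa>1$, we can choose first $\eta>0$ and then $h>0$ so that $\lambda'(0)\Delta_\eta(\rho'(1)-Ch)>1$. Put $h'=\lambda'(0)\Delta_\eta\,c\,h>0$.

If $H_t\le h$, then $H_{t+1}\ge H_t$. If $H_t>h$, then $H_{t+1}\ge h'$. Hence $H_t\ge\min(H_0,h')$ for all $t$.

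Finally, $Z(Q)=(q-1)\Delta>0$, so $r(Q)>0$ with positive probability and $H_0>0$. By (4) and (7),
$$
P_e^t\ge\frac{\min(H_0,h')}{2K}>0\qquad\text{for all }t.
$$
Take $\xi$ to be half of this bound. ∎

## 4. Stability

**Proof of Theorem A, Part 2.** In (1), each tuple $(a_1,\dots,a_k)$ occurs for exactly one $a$. Subadditivity of the square root gives
$$
\sum_a\sqrt{L_a}\le\prod_{i=1}^k\sum_a\sqrt{X^i_a}.
$$
Square this, take expectations and apply (5):
$$
1+Z(L_{t+1})\le\rho\big(1+Z(R_t)\big).
$$
By (3), $E\sqrt{L_a/L_0}=Z(L)/(q-1)$ for every $a\ne0$. So (2) and independence give
$$
Z(R_{t+1})=(q-1)\Delta\,\lambda\Big(\frac{Z(L_{t+1})}{q-1}\Big)\le\Psi\big(Z(R_t)\big),
\quad\text{where}\quad
\Psi(z)=(q-1)\Delta\,\lambda\Big(\frac{\rho(1+z)-1}{q-1}\Big).\tag{11}
$$

The polynomial $\Psi$ has $\Psi(0)=0$ and $\Psi'(0)=\kappa<1$. Choose $z_0>0$ with $\Psi(z)\le\frac{1+\kappa}2z$ on $[0,z_0]$, and let $\xi=z_0^2/(2q^2)$.

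If $P_e^t<\xi$, then $Z(R_t)\le q\sqrt{2P_e^t}<z_0$ by Lemma 1. From then on $Z(R_t)$ decreases geometrically. Since $P_e^t\le Z(R_t)$, we conclude that $P_e^t\to0$. ∎

This completes the proof of Theorem A.

## 5. Further consequences of the proof

**Arbitrary initialization.** Suppose $R_0$ is the channel message of some other channel. Lemma 1 still holds, with the leaves of the tree observed through that channel. Hence (10) and (11) hold, and Part 2 is unchanged.

If $\kappa>1$ and $P_e^0>0$, then $H_t$ grows geometrically until it exceeds $h$, and afterwards stays at least $h'$. Thus $\liminf P_e^t\ge h'/(2K)$, a bound independent of the initialization. This is the stronger form in which the binary result is stated in [5].

**Rate of convergence.** If $P_e^t\to0$, then $(P_e^t)^{1/t}\to\kappa$. Indeed, $Z(R_t)\to0$, so (11) gives $\limsup(P_e^t)^{1/t}\le\kappa$. If $\kappa>0$, then $H_t>0$ for all $t$ and $H_t\to0$. So (10) gives $\liminf(P_e^t)^{1/t}\ge\lambda'(0)\rho'(1)\Delta_\eta$ for every $\eta>0$. Now let $\eta\downarrow0$.

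**Continuous outputs.** If $p(\cdot|a)$ is a density, as for the AWGN channel, replace the sums over $y$ by integrals. Nothing else changes.

## 6. Gaussian messages

For $w\in\mathbb R^{F^*}$, set $w_0=0$ and $(w^{+i})_k=w_{k+i}-w_i$. Following [1], a random vector $W$ with density $f_W$ is *symmetric* if $e^{-w_i}f_W(w)=f_W(w^{+i})$ for all $w$ and $i$. It is *permutation-invariant* if $(W_{gk})_k$ has the law of $W$ for all $g\in F^*$. Let $\mathbf 1$ be the all-ones vector and $J=\mathbf 1\mathbf 1^{T}$.

**Theorem B** ([1, Theorem 6]). *A Gaussian vector $W$ with mean $\mu$ and nonsingular covariance $\Sigma$ is symmetric and permutation-invariant if and only if $\mu=\tau\mathbf 1$ and $\Sigma=\tau(I+J)$ for some $\tau>0$.*

In [1], $\tau$ is written $\sigma^2/2$. The fact that symmetry alone leaves $q-1$ parameters goes back to [13].

*Proof.* Suppose both properties hold. Permutation-invariance gives $\mu=\tau\mathbf 1$ for some real $\tau$. For $i\ne0$, the function $e^{-w_i}f_W(w)$ has the unique maximizer $\mu-\Sigma e_i$, where $e_i$ is the $i$th unit vector. The function $f_W(w^{+i})$ has the unique maximizer $\mu^{+(-i)}$. By symmetry these points coincide, so
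$$
\Sigma_{ki}=\mu_k+\mu_{-i}-\mu_{k-i}.
$$
Since $\mu_0=0$, this is $2\tau$ for $k=i$ and $\tau$ otherwise. Nonsingularity forces $\tau>0$.

Conversely, the stated parameters give $\Sigma^{-1}=\tau^{-1}(I-J/q)$ and $\Sigma^{-1}\mu=\mathbf 1/q$. Writing $\bar w=\frac1q\sum_{a\in F}w_a$, we get
$$
f_W(w)\propto\exp\Big(\bar w-\frac1{2\tau}\sum_{a\in F}(w_a-\bar w)^2\Big).
$$
This is invariant under permutations of the indices in $F^*$. The map $w\mapsto w^{+i}$ permutes all $q$ coordinates and subtracts $w_i$ from each. It therefore preserves the sum of squares and lowers $\bar w$ by $w_i$. Hence $f_W(w^{+i})=e^{-w_i}f_W(w)$. ∎
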